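\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sper}{Sper}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Integral Continuous Functions as Virtual Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gonzalez--Vega, Lombardi and Mah\'e proved that the continuous functions on
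$\R^n$ which are integral over the polynomials are generated, under sum, Inf
and Sup, by virtual roots of monic polynomials with polynomial coefficients.
We show that one addition is enough: every such function is the sum of two
virtual roots. This is optimal, and we determine exactly which functions can
be reached with Inf and Sup but no addition. For locally Lipschitz functions
no operation is needed. In particular, although the Pierce--Birkhoff
Conjecture is false, every continuous piecewise polynomial function is the
middle virtual root of a single monic polynomial.
\end{abstract}

\section*{Introduction}

The Pierce--Birkhoff Conjecture predicted that a continuous piecewise
polynomial function on $\R^n$ is always an Inf--Sup of polynomials. This holds
for $n\le2$ \cite{Ma} and for polyhedral partitions \cite{LL}, but Lai, Lim
and Ren have recently disproved it in general \cite{LLR}. So we may ask what
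must be added to the polynomials to describe these functions, and how short
the description can be.

With this conjecture in view, Gonzalez--Vega, Lombardi and Mah\'e \cite{GLM}
introduced the \emph{virtual roots} of a monic real polynomial. They are real,
depend continuously on the coefficients, and include the actual real roots.
There are two kinds, indexed by a rank or by a Thom code. Substituting
polynomials in $n$ variables for the coefficients gives the \emph{polyroots}.
The main theorem of that paper \cite[Theorem 6.4]{GLM} says that the polyroots
of either kind generate, under sum, Inf and Sup, all continuous functions
integral over $\R[X_1,\dots,X_n]$. Virtual roots were later tied to the
Budan--Fourier count \cite{CLLR}, and the theorem is taken up in the
constructive real algebra of Lombardi and Mahboubi \cite[Chapter E]{LM}. We
know of no earlier result which bounds the number of polyroots in such a
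description, or tells which operations are needed.

Let $f$ be a continuous integral function. We prove the following results.
\begin{itemize}
\item[1)] $f$ is the sum of \emph{two} polyroots, of either kind, with no Inf
or Sup (Theorem \ref{thsum}).
\item[2)] $f$ is an Inf--Sup of rank polyroots if and only if it has no
infinite derivative along a polynomial arc. It is an Inf--Sup of Thom
polyroots if and only if, at each point, its difference quotients are bounded
above or bounded below (Theorem \ref{thlat}). In particular $\sqrt[3]{x}$ is
neither, so 1) is optimal.
\item[3)] If $f$ is locally Lipschitz, for instance piecewise polynomial, then
$f$ is \emph{one} rank polyroot (Theorem \ref{thone}).
\end{itemize}
The third result fails for Thom polyroots. It also fails if the Lipschitz
condition is replaced by a H\"older condition of any exponent less than $1$,
or by either condition in 2). We do not characterize the single polyroots, and
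we give no degree bounds.

The proof of 1) is short, and reuses the patching by the \L ojasiewicz
inequality from \cite{GLM}. For 2) we follow Madden's reduction to pairs of
points of the real spectrum \cite{Mad}. The proof of 3) is an induction over
algebraic subsets of $\R^n$, in which we keep the Budan--Fourier count along
the graph of $f$ almost constant.

\renewcommand\contentsname{Plan of the paper}
\tableofcontents

\section{General tools}

We put $A=\R[X_1,\dots,X_n]$, with $n\ge1$. An \emph{integral function} is a
continuous $f:\R^n\to\R$ such that $Q(x,f(x))=0$ for some monic $Q\in A[Y]$.
It is semialgebraic, since on each cell of a cylindrical decomposition adapted
to $Q$ it coincides with one of the root functions. Derivatives of elements of
$A[Y]$ are taken with respect to $Y$.

We refer to \cite{BCR} for the real spectrum and for Tarski's transfer
principle. We also use the Finiteness Theorem: an open (resp.\ closed)
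semialgebraic set is a finite union of sets given by simultaneous strict
(resp.\ weak) polynomial inequalities. The \L ojasiewicz inequality
\cite[\S2.6]{BCR} is used in the following form. If $u,v$ are continuous and
semialgebraic on $\R^n$, and $u$ vanishes at the zeros of $v$, then
$|u|^k\le M|v|$ for some integer $k\ge2$ and some polynomial $M\ge1$.

\begin{definition}[\cite{GLM}]\label{defroot}
Let $p\in\R[Y]$ be monic of degree $d$. Put $\rho_{d,0}=-\infty$ and
$\rho_{d,d+1}=+\infty$. For $1\le j\le d$, the virtual root $\rho_{d,j}(p)$ is
the point where $|p|$ is minimal on the interval
$[\rho_{d-1,j-1}(p'/d),\rho_{d-1,j}(p'/d)]$.

Let $\sigma=[\sigma_0,\dots,\sigma_{d-1}]$ be a list of signs with
$\sigma_0=+$, and put $G_0=\R$. For $1\le i\le d$, let $z_i$ be the point of
$G_{i-1}$ where $|p^{(d-i)}|$ is minimal. For $i<d$, let $G_i$ be
$G_{i-1}\cap[z_i,+\infty)$ if $\sigma_i=\sigma_{i-1}$, and
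$G_{i-1}\cap(-\infty,z_i]$ otherwise. The Thom virtual root $\rho_\sigma(p)$
is $z_d$.

For monic $P\in A[Y]$, we call $x\mapsto\rho_{d,j}(P(x,\cdot))$ a \emph{rank
polyroot} and $x\mapsto\rho_\sigma(P(x,\cdot))$ a \emph{Thom polyroot}.
\end{definition}

A \emph{permanence} in a list of signs is a pair of equal consecutive signs.
The following facts come from \cite[\S\S2, 3 and Proposition 5.2]{GLM}.
\begin{itemize}
\item[(F1)] Virtual roots are continuous semialgebraic functions of $p$, and
are roots of $pp'\cdots p^{(d-1)}$. Every real root of $p$ is a virtual root
of each kind. The $\rho_{d,j}(p)$ are nondecreasing in $j$.
\item[(F2)] If $p(y),p'(y),\dots,p^{(d)}(y)$ are nonzero and their signs have
$j$ permanences, then $\rho_{d,j}(p)<y<\rho_{d,j+1}(p)$.
\item[(F3)] The set $\{y:\sigma_ip^{(d-i)}(y)\ge0\text{ for all }i<d\}$ is
equal to $G_{d-1}$ whenever it is not empty.
\end{itemize}

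\begin{notation}
The \emph{excess} of a list $s=(s_a,\dots,s_b)$ of signs $\pm1$ is
$\exc(s)=\sum_{i=a}^{b-1}s_is_{i+1}$. It is the number of permanences minus
the number of sign changes, and changing one sign alters it by at most $4$.
A list of real numbers $(c_a,\dots,c_b)$ is \emph{$e$--balanced} if there is a
list of signs $s$ with $s_ic_i\ge0$ for all $i$ and $|\exc(s)|\le e$. This is
a closed condition on $(c_a,\dots,c_b)$.

When an integral function $f$ is fixed, $Q$ denotes a monic polynomial
annihilating it, and we write the Taylor coefficients along its graph as
\[
c_i(P)(x)=P^{(i)}(x,f(x))/i!\,.
\]
\end{notation}

\begin{lemma}\label{lemmid}
Let $p=\sum_{i=N}^{2k+1}c_i(Y-y)^i$ be monic. If $(c_N,\dots,c_{2k+1})$ is
$e$--balanced and $N\ge e+1$, then $y=\rho_{2k+1,k+1}(p)$.
\end{lemma}

\begin{proof}
Take signs $s_N,\dots,s_{2k+1}$ as in the definition. The choice of
$s_0,\dots,s_{N-1}$ can add any of $-N,-N+2,\dots,N$ to the excess, and the
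total excess is odd. So we can reach both $-1$ and $1$, that is, both $j=k$
and $j=k+1$ permanences. Apply (F2) to $p+\eps\sum_{i\le2k}s_i(Y-y)^i$ and let
$\eps\to0^+$. We get $\rho_{2k+1,j}(p)\le y\le\rho_{2k+1,j+1}(p)$ for both
values of $j$.
\end{proof}

\begin{lemma}\label{lemgen}
Let $H$ be a polynomial of degree $h$ over a field, with a root $y$ of
multiplicity exactly $L$. Let $D\ge2h$ and $L\le i<D$. On the space of
polynomials $E$ of degree less than $D-h$, the $i$--th Taylor coefficient of
$HE$ at $y$ is a nonzero linear form.
\end{lemma}

\begin{proof}
Take $E=(Y-y)^{i-L}$ if $i<h$, and $E=(Y-y)^{i-h}$ otherwise.
\end{proof}

\section{Sums of two polyroots}

The \emph{abscissa} of a nonconstant monic $P\in A[Y]$ is the function sending
$x$ to the largest real part of a complex root of $P(x,\cdot)$. Its advantage
over a general polyroot is that it behaves well under addition.

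\begin{lemma}\label{lemabs}
If $a$ is an abscissa, then $a$ and $-a$ are polyroots of both kinds.
\end{lemma}

\begin{proof}
Let $a$ be the abscissa of $P=\prod_i(Y-z_i)$. Put
$\widehat P=\prod_{i,j}\bigl(Y-\frac{z_i+z_j}2\bigr)\in A[Y]$, and let $D$ be
its degree. Pairing a root with its conjugate shows that $a(x)$ is a root of
$\widehat P(x,\cdot)$, and no root has a larger real part. Hence
$\widehat P(x,a(x)+Z)$ is a product of linear and quadratic factors with
nonnegative coefficients. So all derivatives of $\widehat P(x,\cdot)$ of order
at most $D$ are nonnegative at $a(x)$ and positive beyond it. By (F1) and
(F3),
\[
a=\rho_{D,D}(\widehat P)=\rho_{[+,\dots,+]}(\widehat P).
\]
In the same way, $-a$ is both $\rho_{D,1}$ and $\rho_{[+,-,+,\dots]}$ of
$(-1)^D\widehat P(x,-Y)$.
\end{proof}

\begin{theorem}\label{thsum}
A function $f:\R^n\to\R$ is integral if and only if it is a difference of two
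abscissas. Consequently, the integral closure of $A$ in the ring of continuous
functions is the set of sums of two polyroots, for either kind of polyroots.
\end{theorem}

\begin{proof}
Sums of polyroots are integral by (F1). In view of Lemma \ref{lemabs}, we only
have to show that an integral $f$ lies in the set $\mathcal D$ of differences
of abscissas.

The maximum of the abscissas of $\prod(Y-z_i)$ and $\prod(Y-w_j)$ is the
abscissa of their product. The sum is the abscissa of
$\prod_{i,j}(Y-z_i-w_j)$. A positive multiple of an abscissa is an abscissa.
Since
\[
\max(a-b,a'-b')=\max(a+b',a'+b)-(b+b'),
\]
$\mathcal D$ is a vector space stable under max and min.

Let $r_1\ge\dots\ge r_d$ be the real parts of the roots $z_i$ of a monic
polynomial in $A[Y]$. Then $r_1+\dots+r_j$ is the abscissa of
$\prod_{|J|=j}(Y-\sum_{i\in J}z_i)$, so each $r_j$ is in $\mathcal D$. For the
polynomial $Y^k-g$, with $g\in A$ and $k\ge2$, we have
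\[
r_1-r_2=\bigl(1-\cos(2\pi/k)\bigr)\max(g,0)^{1/k},
\]
because for $g<0$ the largest real part is shared by two conjugate roots. So
$\max(g,0)^{1/k}\in\mathcal D$.

Now take the $r_j$ attached to $Q$. The closed semialgebraic sets $\{f=r_j\}$
cover $\R^n$. So $\R^n$ is covered by finitely many sets
$F=\{g_1\le0,\dots,g_s\le0\}$, on each of which $f$ equals some $r_{j(F)}$.
The \L ojasiewicz inequality gives $k$ and $M$ such that, on $\R^n$,
\[
|f-r_{j(F)}|\le e_F:=\max_l\,\max(Mg_l,0)^{1/k}.
\]
The function $r_{j(F)}+e_F\in\mathcal D$ is at least $f$ everywhere and equals
$f$ on $F$. Thus $f=\min_F(r_{j(F)}+e_F)$ is in $\mathcal D$.
\end{proof}

\section{Inf--Sup of polyroots}

We now forbid addition and allow finite infima and suprema. The two kinds of
virtual roots then behave differently.

\begin{definition}
We consider two conditions on a continuous semialgebraic function $f$.
\begin{itemize}
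\item[(R)] There is no polynomial map $\xi:\R\to\R^n$ such that
$\bigl(f(\xi(T))-f(\xi(0))\bigr)/T$ tends to $+\infty$ as $T\to0$ from both
sides.
\item[(T)] For each $x_0$, the quotient $(f(x)-f(x_0))/\|x-x_0\|$ is bounded
above near $x_0$, or is bounded below near $x_0$.
\end{itemize}
\end{definition}

Changing $T$ into $-T$ shows that (R) also excludes the limit $-\infty$.
Clearly (T) implies (R).

\begin{theorem}\label{thlat}
An integral function is an Inf--Sup of rank polyroots if and only if it
satisfies {\rm(R)}. It is an Inf--Sup of Thom polyroots if and only if it
satisfies {\rm(T)}.
\end{theorem}

\begin{proof}[Proof of necessity]
Both conditions are stable under max, and symmetrically under min. Indeed, if
$\max(v_1,v_2)$ has derivative $+\infty$ along an arc, so has a $v_i$ which
equals it for all small $T>0$. For (T) we may assume $v_1(x_0)=v_2(x_0)$. If
both quotients are bounded above, so is that of the maximum. If one of them is
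bounded below, so is that of the maximum. It remains to treat one polyroot.

Let $v(T)=\rho_{d,j}(p(T,\cdot))$ with $p\in\R[T][Y]$ monic. We may assume
$v(0)=0$. Suppose that $v(T)/T\to+\infty$. Let $m_i$ be the order at $(0,0)$
of $p^{(i)}(T,Y)$, and $H_i$ its lowest homogeneous part. Fix $C$ so large
that each $H_i(1,C)$ has the sign of the leading coefficient of $H_i(1,Y)$.
Then $b_i(T):=p^{(i)}(T,CT)\sim H_i(1,C)T^{m_i}$. We have $m_{i+1}\ge m_i-1$,
and in case of equality $H_{i+1}=\partial H_i/\partial Y$. So, for small
$T>0$, the number
\[
\sgn(b_ib_{i+1})(T)-\sgn(b_ib_{i+1})(-T)
\]
is $2$ if $m_{i+1}=m_i-1$, is $0$ if $m_{i+1}=m_i$, and is at least $-2$
otherwise. In all cases it is at least $2(m_i-m_{i+1})$, and the sum over $i$
is at least $2m_0\ge0$. Thus there are at least as many permanences at $T$ as
at $-T$. But $CT<v(T)$ and $-CT>v(-T)$. By (F2) there are fewer than $j$
permanences at $T$ and at least $j$ at $-T$, a contradiction.

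Now let $v=\rho_\sigma(P)$ and $y_0=v(x_0)$. Let $i$ be the least index such
that $P^{(d-i)}(x_0,y_0)=0$. This root is simple, so it extends to an analytic
root $h(x)$ near $x_0$. At $x_0$, the interval $G_{i-1}$ of Definition
\ref{defroot} contains $y_0$ in its interior, because its finite endpoints are
roots of derivatives of higher order. By continuity $h(x)\in G_{i-1}$ for $x$
near $x_0$, and so $z_i=h$. Therefore
\begin{equation}\label{side}
v(x_0)=h(x_0),\quad\text{and either $v\ge h$ near $x_0$ or $v\le h$ near
$x_0$.}
\end{equation}
This gives (T).
\end{proof}

The rest of the section proves sufficiency. For $\alpha\in\Sper A$, let
$k(\alpha)$ be its real closed field and $x^\alpha\in k(\alpha)^n$ the
corresponding point. For a semialgebraic function $u$ we write
$u(\alpha)=u(x^\alpha)$. It is enough to find, for each pair $\alpha,\beta$, a
polyroot $v$ of the required kind with
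\begin{equation}\label{two}
v(\alpha)\ge f(\alpha),\qquad v(\beta)\le f(\beta).
\end{equation}
Indeed, $\Sper A$ is compact in the constructible topology. For fixed
$\alpha$, a finite minimum $v_\alpha$ of such functions satisfies
$v_\alpha\le f$ everywhere and $v_\alpha(\alpha)=f(\alpha)$. By compactness
again, $f$ is a finite maximum of functions $v_\alpha$.

\medskip\noindent\emph{Reduction of the pair.}
If one point is a specialization of the other, take a virtual root $v$ of $Q$
equal to $f$ at the more general one. As $\{v=f\}$ is closed, (\ref{two})
holds. Otherwise the set $\mathcal G=\{g\in A:g(\alpha)>0>g(\beta)\}$ is not
empty. Let $\fp$ be the set of $a\in A$ such that
$a(\alpha)^{2k}\le|g(\alpha)|$ for some $k\ge1$ and $g\in\mathcal G$. (This is
the radical of Madden's separating ideal.) Replacing $g$ with $2g-a^{2k}$
shows that the definition is symmetric in $\alpha$ and $\beta$. If $1\in\fp$,
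it also gives $g$ with $g(\alpha)\ge1$ and $g(\beta)\le-1$. Then $v=Mg$
satisfies (\ref{two}) for any polynomial $M\ge|f|$.

So assume $1\notin\fp$. The set $\mathcal G$ is stable under sums and under
multiplication by $1+M^2$. Hence $|Mg|<1$ at both points, for all $M\in A$ and
$g\in\mathcal G$. It follows that $\fp$ is an ideal containing $\mathcal G$.
As $\fp$ is finitely generated, we can fix one $g\in\mathcal G$ which serves
for all $a\in\fp$, at both points. Then
\[
\nu_\alpha(a)=\sup\{q\in\Q:|a(\alpha)|\le|g(\alpha)|^q\}\in[0,\infty]
\]
is a valuation on $A$, compatible with the order and positive exactly on
$\fp$. The convex prime ideal $\nu_\alpha^{-1}(\infty)$ is the support of a
specialization of $\alpha$. We replace $\alpha$ with this specialization, and
do the same for $\beta$. This is harmless, because we shall obtain
\emph{strict} inequalities in (\ref{two}), and these pass to generizations.

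Now $\nu_\alpha$ extends to a real valued valuation of $k(\alpha)$, whose
valuation ring is convex and contains the image of $B=A_\fp$. The same holds
for $\beta$. Elements of $A\setminus\fp$ have the same nonzero sign at
$\alpha$ and $\beta$, so these points have a common specialization $\gamma$
with support $\fp$. The residues of $f(\alpha)$ and $f(\beta)$ both equal
$f(\gamma)$, since the graph of $f$ is described by weak inequalities.

A formula written without mention of the point is meant at both $\alpha$ and
$\beta$. We write $O(u)$ for an element of valuation at least $\nu(u)$, and
$o(1)$ for an element of positive valuation.

Let $W\in B[Y]$ be a monic lift of the minimal polynomial of $f(\gamma)$ over
$B/\fp B$. Then $W'$ is invertible modulo $W$. We define multiples $U_L$ of
$W$ with $U_L'\equiv1\bmod W^L$. Put $U_0=0$. If $U_L'=1+W^LE$, put
$U_{L+1}=U_L-W^{L+1}E_1$, where $(L+1)W'E_1\equiv E\bmod W$. Finally let
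\[
\delta_L=U_L(x,f(x)),\qquad\delta=\delta_1.
\]
We have $\nu(\delta)=\nu(c_0(W))>0$, and $\delta_L=\delta+O(\delta^2)$ for
$L\ge1$. The next lemma lets us use $\delta_L$ as a coordinate.

\begin{lemma}\label{lemreal}
Let $G\in B[w]$ and $L\ge1$. There are $s\in A\setminus\fp$ and a monic
$P\in A[Y]$ of degree $D>L$ such that
\[
c_i(P)=s^2\,G^{(i)}(\delta_L)/i!+O(\delta^{L-i})\qquad(0\le i<L),
\]
and such that, for $L\le i\le D$, $c_i(P)$ has the same nonzero sign at
$\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
Take $P=s^2(G(U_L)+W^LE)+Q^LY^j$. Here $s$ clears the denominators, $j$ is
large, $D=\deg(Q^LY^j)$, and $E\in\R[Y]$ has degree less than $D-L\deg W$. For
$i<L$, the $i$--th Taylor coefficient of a multiple of $W^L$ is
$O(\delta^{L-i})$, and that of a multiple of $Q^L$ is zero. In particular the
coefficient of $z^i$ in $U_L(f+z)-\delta_L-z$ is $O(\delta^{L-i+1})$ for
$i\le L$. This gives the formula. By Lemma \ref{lemgen} over $k(\gamma)$, a
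generic real $E$ makes $c_i(P)(\gamma)\ne0$ for all $L\le i<D$. These signs
persist at $\alpha$ and $\beta$.
\end{proof}

Condition (R) enters only through the following lemma.

\begin{lemma}\label{lemdata}
Assume {\rm(R)}. There are an even integer $k\ge0$, an element $q\in A$
nonzero at $\alpha$ and $\beta$, and $t,\eta\in q^{-1}A$ such that, with
$\eps=\delta-\eta$,
\[
t(\alpha)>0>t(\beta),\quad\nu(t)\ge0,\quad\nu(\eta)>0,\quad
\nu(\eps)\le\nu(\delta),\quad|\eps|^{k+1}\le|t|.
\]
Moreover, if $k>0$ then $\eps$ has the same nonzero sign at $\alpha$ and
$\beta$.
\end{lemma}

\begin{proof}
Suppose first that $\nu_\alpha(a)\ne\nu_\beta(a)$ for some $a\in A$. Choose a
rational number $l/h$ strictly between these values. Then
$t=\pm(a^{2h}-g^{2l})/(a^{2h}+g^{2l})$ has residues $1$ and $-1$, and we take
$k=0$, $\eta=0$.

Otherwise $\alpha$ and $\beta$ have the same support. They are two orderings
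of one field $F$, and they induce the same valuation on it. The character
$\chi(u)=\sgn u(\alpha)\sgn u(\beta)$ of $F^*$ satisfies $\chi(g)=-1$. If some
$t$ has $\chi(t)=-1$ and $0\le\nu(t)<\nu(\delta)$ at both points, we again
take $k=0$, $\eta=0$. If not, $\chi$ factors through the value group, and the
coset where $\chi=-1$ is not dense in $\R$. So the value group is cyclic. The
valuation ring $\mathcal O$ of $F$ has a uniformizer $t$ with
$t(\alpha)>0>t(\beta)$, and its residue field $\mathbf k$ gets the same
ordering from $\alpha$ and $\beta$.

If $\nu(\delta)\ge\nu(t)$ at one of the points, then $|\delta/t|<C$ there for
some positive unit $C$ of $\mathcal O$, since the residue of $\delta/t$ is
algebraic over $\mathbf k$. We distinguish three cases.
\begin{itemize}
\item This happens at both points. Replace $t$ with $Ct$ and take $k=0$,
$\eta=0$.
\item This happens at exactly one point. Take $\eta=\pm2Ct$, with the sign
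that $\delta/t$ has at the other point. Then $\eps/t$ has opposite signs at
the two points, so $\eps$ has the same sign. Also
$\nu(\eps)=\min(\nu(\delta),\nu(t))$. Take $k$ large.
\item We have $\nu(\delta)<\nu(t)$ at both points. If $\delta(\alpha)$ and
$\delta(\beta)$ have the same sign, take $\eta=0$ and $k$ large.
\end{itemize}

It remains to exclude opposite signs in the last case. In that situation, for
a suitable sign and a small rational $\theta>0$, both points lie in the open
semialgebraic set $S$ where $t$ and $\delta$ are defined, $t\ne0$, and
$\pm\delta/t>|t|^{-\theta}$. By the Finiteness Theorem, each of them lies in a
basic open set contained in $S$.

By Cohen's theorem, the completion of $\mathcal O$ is the $\R$--algebra
$\mathbf k[[T]]$, with $T=t$. If an element of $F$ has initial term $cT^l$,
its signs at $\alpha$ and $\beta$ are those of $c$ and $(-1)^lc$. Truncate the
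series of $X_1,\dots,X_n$ at a high order, to get $\xi\in\mathbf k[T]^n$. We
can do this without changing the initial terms of the polynomials defining the
two basic sets, of the numerator and denominator of $t$, or of the
denominators in $U_1$. Then, over the real closure of $\mathbf k$, we have
$\xi(T)\in S$ for all small $T\ne0$, and $t(\xi(T))/T\to1$. Hence
$\pm\delta(\xi(T))/T\to+\infty$.

Now $\xi(0)=x^\gamma$, and at $(x^\gamma,f(\gamma))$ we have $U_1=0$ and
$U_1'=1$. By Taylor's formula, $\pm(f(\xi(T))-f(\xi(0)))/T\to+\infty$ as well.
The existence of such an arc of a given degree is a first order statement. So
it holds over $\R$, contrary to (R).
\end{proof}

\begin{proof}[Proof of sufficiency for rank polyroots]
Take the data of Lemma \ref{lemdata}. Let $\kappa\in\R$ be an upper bound for
$\nu(t)$ and, if $k>0$, for $k\nu(\eps)$. Choose successively positive
integers $K,\ell,r$ with
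\[
K\nu(\eta)>\kappa,\qquad\ell\nu(\delta)>\kappa+\nu(q^{2K}),\qquad 2r>\ell.
\]
Put $m=r(k+2)$, $L=m+\ell$, and
\[
G_*(w)=\sum_{j=0}^{r}(w-\eta)^{j(k+2)}
-2^{m+1}t\sum_{j=0}^{r-1}(w-\eta)^{j(k+2)+1}.
\]
We have $\delta_L-\eta=\eps(1+o(1))$. So the Taylor coefficients
$b_0,\dots,b_m$ of $G_*$ at $\delta_L$ are
\begin{align*}
b_i&=\tbinom{i+h}{i}\eps^h(1+o(1))
&&\text{if }i+h\equiv0\bmod(k+2),\ 0\le h\le k,\\
b_i&=-2^{m+1}t+\tbinom{i+k+1}{i}\eps^{k+1}(1+o(1))
&&\text{if }i\equiv1\bmod(k+2).
\end{align*}
All of them have valuation at most $\kappa$. Those of the first type have the
same sign at $\alpha$ and $\beta$. Each of the $r$ others has the sign of
$-t$, and its two neighbours are positive because $k$ is even. So
$(b_0,\dots,b_m)$ has exactly $2r$ more permanences at $\beta$ than at
$\alpha$.

Expand $G_*$ by the binomial formula, and delete the terms containing $\eta^j$
with $j\ge K$. This changes the $b_i$ by elements of valuation greater than
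$\kappa$. After multiplying by $q^{2K}$ we get a polynomial $G\in A[w]$. (The
purpose of the truncation is to make this factor independent of $r$.) Let $P$
be given by Lemma \ref{lemreal}. By the choice of $\ell$, $c_i(P)$ has the
sign of $b_i$ for $i\le m$. For $i\ge L$ its signs at $\alpha$ and $\beta$
agree. Only $\ell<2r$ pairs of consecutive signs are left uncontrolled.

Take $y$ slightly larger than $f(\alpha)$, and $y'$ slightly smaller than
$f(\beta)$. If the derivatives of $P$ have $j$ permanences at $(x^\beta,y')$,
they have fewer than $j$ at $(x^\alpha,y)$. By (F2), $v=\rho_{D,j}(P)$
satisfies (\ref{two}) strictly.
\end{proof}

\begin{proof}[Proof of sufficiency for Thom polyroots]
By transfer, (T) holds at $x^\gamma$ over $k(\gamma)$. Suppose that the
quotient is bounded above. We first show that $\delta(\alpha)\le a(\alpha)$
for some $a\in\fp B$ with $a(\alpha)\ge0$.

Number the variables so that $X_1,\dots,X_h$ give a transcendence basis of
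$B/\fp B$. Then $F_0=\R(X_1,\dots,X_h)$ is contained in $B$. Its algebraic
closure $F_1$ in $k(\alpha)$ lies in the valuation ring, and the residue map
sends $F_1$ isomorphically onto $k(\gamma)$. Let $x^0\in F_1^n$ correspond to
$x^\gamma$. Then $x^\alpha-x^0$ is infinitesimal over $F_1$, and its first $h$
coordinates are zero. For $j>h$, the minimal polynomial $m_j\in F_0[X_j]$ of
$x_j^\gamma$ lies in $\fp B$ and has $x^0_j$ as a simple root. So
$|x_j^\alpha-x_j^0|\le C|m_j(\alpha)|$. Here and below, $C$ stands for
positive constants in $F_1$, which we may enlarge so that they lie in $F_0$.
By transfer, $f(x^\alpha)-f(x^0)\le C\|x^\alpha-x^0\|$. Since $U_1=0$ and
$U_1'=1$ at $(x^0,f(x^0))$, Taylor's formula gives
$\delta(\alpha)\le C\sum_j|m_j(\alpha)|$, as required.

After adding $g$ or $2g$ to $a$, we have $a(\alpha)>\max(\delta(\alpha),0)$
and $a(\beta)\ne0$. Put $\eta=la$ and $\eps=\delta-\eta$, where $l$ is a
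positive integer. Then $\eps(\alpha)<0$. For all but at most two values of $l$
we also have, at both points, $\eps\ne0$ and $0<\nu(\eps)\le\nu(\delta)$. If
the quotient is bounded below, the same argument at $\beta$ gives such an
$\eta$ with $\eps(\beta)>0$. So only two cases occur.
\begin{itemize}
\item If $\eps(\alpha)<0<\eps(\beta)$, take $G=w-\eta$ and $L=2$.
\item If $\eps(\alpha)$ and $\eps(\beta)$ have the same sign, take
$G=(w-\eta)^k-g$ and $L=k+1$, where $k$ is odd and $k\nu(\eps)>\nu(g)$.
\end{itemize}
In both cases Lemma \ref{lemreal} gives $P$ such that each $c_i(P)$, $i\ge1$,
has the same nonzero sign at $\alpha$ and $\beta$, while $c_0(P)c_1(P)$ is
negative at $\alpha$ and positive at $\beta$. Put
$\sigma_i=\sgn c_{D-i}(P)$. By (F3), at both points $f$ is interior to the
interval $G_{D-1}$, on which $P$ is monotone. Moreover $|P|$ is decreasing at
$f(\alpha)$ and increasing at $f(\beta)$. So $v=\rho_\sigma(P)$ satisfies
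(\ref{two}) strictly.
\end{proof}

\section{A single virtual root}

\begin{theorem}\label{thone}
Let $f:\R^n\to\R$ be integral and locally Lipschitz. There is a monic
$P\in A[Y]$, of odd degree $2k+1$, such that for all $x\in\R^n$
\[
P(x,f(x))=0\qquad\text{and}\qquad f(x)=\rho_{2k+1,k+1}(P(x,\cdot)).
\]
\end{theorem}

We fix $f$ and $Q$, and put $d=\deg Q$. For an algebraic set $Z\subseteq\R^n$
with ideal $I$, put $J_N(Z)=Q^NA[Y]+I^NA[Y]$. The theorem follows from the
next statement, in which the bound does not depend on $N$.

\begin{proposition}\label{propind}
Let $Z$ be an algebraic set of dimension $k\ge-1$, and let $N\ge1$. There is a
monic $P\in J_N(Z)$, of degree at least $N$, such that the list
$(c_j(P),\dots,c_{\deg P}(P))$ is $(k+2)2^{n+3}$--balanced at every point of
$\R^n$, for every $j\le N$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thone}]
Take $Z=\R^n$ and $N=(n+2)2^{n+3}+2$. Then $Q^N$ divides $P$, so $c_i(P)=0$
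for $i<N$. Apply Lemma \ref{lemmid} to $P$ if its degree is odd, and to
$P'/\deg P$ otherwise.
\end{proof}

To prove the proposition we need a way to prescribe signs.

\begin{lemma}\label{lemdom}
Let $0\ne\psi\in A$, $\Omega=\{\psi\ne0\}$ and $\omega=2+\|x\|^2+\psi^{-2}$.
Let $S$ be a semialgebraic set, closed in $\Omega$.
\begin{enumerate}
\item A locally bounded semialgebraic function on $S$ is bounded in absolute
value by a power of $\omega$.
\item Let $F_0,\dots,F_h\in A[1/\psi][Y]$ have strictly increasing degrees.
For large $K$, the polynomial $T=\sum_l\omega^{K(h-l)}F_l$ has the following
property. If $F_l$ is the first polynomial of degree at least $i$, and
$c_i(F_l)$ has no zero on $S$, then $c_i(T)/c_i(F_l)\ge1/2$ on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $S\cap\{\omega\le R\}$ are compact. The supremum of the absolute
value over them is a finite semialgebraic function of $R$, so it grows at most
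polynomially. As $\omega\ge2$, this gives 1. For 2, apply 1 to the functions
$c_i(F_{l'})/c_i(F_l)$ with $l'>l$.
\end{proof}

We call such a $T$ a \emph{stack} of $F_0,\dots,F_h$ over $S$. We also put
$\pi_i=(-1)^{\lfloor i/2\rfloor}$. Any segment of the list $(\pi_i)$ has
$|\exc|\le1$. Moreover, for even $L$,
\begin{equation}\label{even}
s_i=\pi_i\ \text{ for all even }i\in[j,L]\quad\Longrightarrow\quad
|\exc(s_j,\dots,s_L)|\le1,
\end{equation}
because a sign placed between two opposite signs contributes $0$.

\begin{proof}[Proof of Proposition \ref{propind}]
We use induction on $k$. If $Z$ is empty then $J_N(Z)=A[Y]$. We take $\psi=1$
and a stack of $\pi_0,\pi_1Y,\dots,\pi_{4N}Y^{4N}$ over $\R^n$.

Let $k\ge0$. We shall build a polynomial which is balanced near most of $Z$,
and join it in small steps to one which is balanced everywhere. The induction
hypothesis will then make the result monic.

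\medskip\noindent\emph{Step 1. Preparation along $Z$.}
Let $\varphi$ be the sum of the squares of a finite set of generators of $I$.
Let $\psi\in A$ vanish at the points of $Z$ which are not nonsingular in
dimension $k$, and be such that $Z'=Z\cap\{\psi=0\}$ has dimension less than
$k$. Define $\Omega$ and $\omega$ as in Lemma \ref{lemdom}, and put
$Z_0=Z\cap\Omega$. In this step we may \emph{shrink} $\Omega$, that is,
multiply $\psi$ by further factors while keeping $\dim Z'<k$. In this way we
can remove from $Z_0$ any semialgebraic set of dimension less than $k$.

Over the function field of each $k$--dimensional component of $Z$, multiply
the squarefree part of $Q$ by linear factors, so as to get a monic separable
polynomial of degree $d$. After shrinking, these polynomials lift to one monic
$W\in A[1/\psi][Y]$ of degree $d$, such that $W^d$ lies in the ideal generated
by $Q$ and $I$, and the discriminant of $W$ has no zero on $Z_0$. Thus $f$ is
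a simple root of $W$ on $Z_0$, and is analytic on this manifold.

Put $L=4Nd$ and $m=2Ld$. Let $E\in\R[Y]$ be monic of degree $Ld$ and positive
on $\R$. By Lemma \ref{lemgen}, we can choose $E$ so that all $c_i(W^LE)$,
$L\le i\le m$, are nonzero at a given point of each connected component of
$Z_0$. After shrinking, they have no zero on $Z_0$. Let $s_i(x)$ be their
signs. Note that $s_L=s_m=1$.

After further shrinking, $Z_0$ has a finite partition into sets
\[
S=\{x\in Z_0:p_1(x)>0,\dots,p_n(x)>0\},
\]
on which all $s_i$ are constant, and where the $p_l\in A$ have no zero on
$Z_0$. To see this, note that a polynomial $p$ can be replaced with $p-h^2$,
where $h$ vanishes identically on exactly those $k$--dimensional components on
which $p$ does not. This keeps $Z_0\cap\{p>0\}$, and the zeros of $p-h^2$ can
be removed by shrinking. So we first get a partition by strict sign
conditions. By the Br\"ocker--Scheiderer theorem \cite[Theorem 6.5.1]{BCR},
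every basic open subset of $\R^n$ is defined by $n$ strict inequalities. We
apply this to each part, and repeat the replacement. From now on $\psi$ is
fixed.

\medskip\noindent\emph{Step 2. A chain of sign lists.}
A \emph{switch} for a part $S$ is a list made of $2^n$ consecutive pairs
$(v_J,1)$, where $J\subseteq\{1,\dots,n\}$. It has three positions. In
position $\pm1$ we put $v_J=\pm\prod_{l\in J}p_l$, and in position $0$ we put
$v_J=(-1)^{|J|}$. When it follows a positive term, a switch adds
$2\sum_J\sgn v_J$ to the excess. This is $2^{n+1}$ times its position on $S$,
and $0$ on $Z_0\setminus S$: it is the usual computation of the signature of a
Pfister form. Take $m$ switches for each part, and concatenate all of them in
a list $(v_1,\dots,v_{D-m})$. This defines $D$.

A \emph{state} consists of an integer $\ell\in[L,m]$ and a position for each
switch. At $x\in Z_0$ it gives the list of signs, indexed from $L$ to $D$,
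\[
(\pi_L,\dots,\pi_{\ell-1},\ s_\ell,\dots,s_m,\ \sgn v_1,\dots,\sgn v_{D-m}).
\]
Let $e_\ell(S)$ be the value of $\exc(s_\ell,\dots,s_m)$ on $S$. We say that
the switches of $S$ are \emph{adjusted} if their positions add up to
$-\lfloor e_\ell(S)/2^{n+1}\rfloor$, with all nonzero positions equal.

Start with $\ell=L$ and all switches adjusted. Increase $\ell$ by one, and
then readjust the parts one at a time. Each part needs at most one switch to
be moved, since $e_\ell(S)$ has changed by $1$. Continue until $\ell=m$ and
all switches are in position $0$. We get a chain of states numbered
$0,\dots,r-1$, of which only the first has $\ell=L$. At each point of $Z_0$:
\begin{itemize}
\item[(a)] each list begins with $+1$ and has $|\exc|\le2^{n+1}+2$, and two
consecutive lists differ in at most $2^n$ places.
\end{itemize}
The last list does not depend on $x$.

\medskip\noindent\emph{Step 3. Polynomials for the states.}
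Choose $\theta_0>0$ such that, for $|\theta|\le\theta_0$ and even $i\le L$,
the coefficient of $\zeta^i$ in $((\zeta+\theta)^2-1)^{L/2}$ has sign $\pi_i$.
The function $\delta=c_0(W)$ is locally Lipschitz on $\Omega$ and vanishes on
$Z_0$. Near a point of $Z_0$, the distance to $Z$ is at most a constant times
$\sqrt\varphi$, by nonsingularity. So $\delta^2/\varphi$, extended by $0$ on
$Z_0$, is locally bounded on $\Omega$. This is our only use of the Lipschitz
hypothesis. By Lemma \ref{lemdom} there is $\lambda=\varphi\omega^{a_0}$ with
$\delta^2\le\theta_0^2\lambda$ on $\Omega$. Put
\[
H=(W^2-\lambda)^{L/2}E.
\]
On $Z_0$ it coincides with $W^LE$. Since $(W^2-\lambda)^d$ lies in the ideal
generated by $Q$ and $I$, and $L/2=2Nd$, we have $H\in J_N(Z)[1/\psi]$.

Let $T_0$ be a stack over $Z_0$ of $H,v_1YH,\dots,v_{D-m}Y^{D-m}H$, with the
switches of state $0$. For $0<t<r$, let $T_t$ be a stack over $Z_0$ of
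\[
\pi_0,\ \pi_1Y,\ \dots,\ \pi_{\ell-1}Y^{\ell-1},\ H,\ v_1YH,\ \dots,\
v_{D-m}Y^{D-m}H,
\]
with the data of state $t$. On $Z_0$, the signs of $c_L(T_t),\dots,c_D(T_t)$
form the list of state $t$. The signs of $c_0(T_{r-1}),\dots,c_D(T_{r-1})$ are
constant on $Z_0$. By Lemma \ref{lemdom} with $\psi=1$, there is
$T_r\in A[Y]$ of degree $D$ whose $c_i$ have these signs on all of $\R^n$,
with $|c_i(T_r)|\ge1$.

By continuity, on a neighbourhood of $Z_0$ the $c_i(T_t)$ with $L\le i\le D$
are nonzero, and their signs satisfy (a) for $0\le t\le r$. We claim that on
some neighbourhood we also have:
\begin{itemize}
\item[(b)] $\pi_ic_i(T_t)\ge0$ for all even $i<L$ and all $t$.
\end{itemize}
For $t>0$ this follows again from continuity. Write
$T_0=(W^2-\lambda)^{L/2}V$. On $Z_0$ we have $c_i(T_0)=0$ for $i<L$, and
$c_0(V)>0$ because $c_L(T_0)>0$. Let $x\notin Z$ tend to $x_0\in Z_0$. Then
$\lambda\to0$, and the coefficients of
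\[
\lambda^{-L/2}\,T_0\Bigl(x,\ f(x)+\frac{\sqrt\lambda}{c_1(W)}\,\zeta\Bigr)
-c_0(V)(x_0)\Bigl(\bigl(\zeta+\delta/\sqrt\lambda\bigr)^2-1\Bigr)^{L/2},
\]
as a polynomial in $\zeta$, tend to $0$. As $|\delta/\sqrt\lambda|\le\theta_0$,
the claim follows.

Apply Lemma \ref{lemdom} to $1/\varphi$, outside the interior of the set where
(a) and (b) hold. We get an integer $a\ge1$ such that they hold on
$\mathcal N=\{x\in\Omega:\varphi\omega^a\le1\}$. By the same lemma there is an
integer $b\ge0$ such that $|c_i(T_t)|\le\omega^b$ on $\Omega$ for all $i,t$,
and $|c_i(T_t)|\ge\omega^{-b}$ on $\mathcal N$ for $L\le i\le D$.

\medskip\noindent\emph{Step 4. Gluing the chain.}
For a large integer $K$, put
\[
q_t=\varphi\,\omega^{a+2(r-t)+1}\quad(1\le t\le r),\qquad
u_t=(q_1\cdots q_t)^K,\qquad T=\sum_{t=0}^ru_tT_t,
\]
with $u_0=1$. We require $r\omega^{b-K}\le\omega^{-b}/2$ on $\Omega$.

Let $x\in\mathcal N$. Since $q_t=\omega^2q_{t+1}$, there is $\tau\in[1,r]$
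with $q_t\ge\omega$ for $t<\tau$ and $q_t\le1/\omega$ for $t>\tau$. Then
$u=\max(u_{\tau-1},u_\tau)\ge1$, and every other $u_t$ is at most
$\omega^{-K}u$. Call $i\in[L,D]$ \emph{good} at $x$ if $c_i(T_{\tau-1})$ and
$c_i(T_\tau)$ have the same sign. For good $i$, the coefficient $c_i(T)$ has
that sign, and $|c_i(T)|\ge\omega^{-b}/2$.

Let $x\in\Omega\setminus\mathcal N$. Then all $q_t$ exceed $\omega$. So every
$c_i(T)$, $i\le D$, has the sign of $c_i(T_r)$, and
$|c_i(T)|\ge u_r/2\ge1/2$. Here we call every $i\in[L,D]$ good.

Thus, at every $x\in\Omega$, the index $L$ is good and at most $2^n$ indices
in $[L,D]$ are not. At the good indices, the signs of the $c_i(T)$ agree with
a list having $|\exc|\le2^{n+1}+2$. Moreover $\pi_ic_i(T)\ge0$ for even $i<L$;
on $\mathcal N$ this comes from (b).

Write $u_r=\varphi^{Kr}\omega^\kappa$, where $\kappa=K\sum_t(a+2(r-t)+1)$, and
put $\widetilde T=\psi^{2\kappa}T$. Each $\psi^{2\kappa}u_t$ is a polynomial
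multiple of $\varphi^{Kt}$, and of $\varphi^{Kt}\psi^{2K}$ if $t<r$. Hence
$\widetilde T\in J_N(Z)$ for large $K$. Let $i$ be good at $x$, and recall
that $\psi^2\ge1/\omega$. On $\mathcal N$ we get
$2|c_i(\widetilde T)|\ge\omega^{-\kappa-b}$, and $\varphi\le1/\omega$ there.
Outside $\mathcal N$ we get
$2|c_i(\widetilde T)|\ge\max(\varphi^{Kr},\omega^{-\kappa})$. In both cases
\[
|c_i(\widetilde T)|\ge\mu:=
\tfrac12\max\bigl(\min(\varphi,1),\,1/\omega\bigr)^{\kappa+b}.
\]
If we extend $1/\omega$ by $0$ outside $\Omega$, then $\mu$ is continuous and
semialgebraic on $\R^n$, and its zero set is $Z'$.

\medskip\noindent\emph{Step 5. Making the polynomial monic.}
Let $I'$ be the ideal of $Z'$. By the \L ojasiewicz inequality, there is
$N'>D$ such that each element of $(I')^{N'}$ is bounded in absolute value by a
polynomial times $\mu$. The induction hypothesis for $Z'$ and $N'$ gives a
monic $P_1=Q^{N'}F_1+F_2$, where $F_2$ has coefficients in $(I')^{N'}$. Let
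$R$ be the remainder of $F_2$ modulo $Q^L$. Its coefficients are in
$(I')^{N'}$, and its degree is less than $Ld\le D$. Then $P_2=P_1-R$ is a
monic multiple of $Q^L$, and for some polynomial $M\ge1$ we have
\[
c_i(P_2)=0\ \ (i<L),\qquad|c_i(P_2)|\le M\mu\ \ (i\le D),\qquad
c_i(P_2)=c_i(P_1)\ \ (i>D).
\]
Put $P=P_2+2M\widetilde T$. It is monic and lies in $J_N(Z)$.

Let $x\in\Omega$ and $j\le N$. The coefficient $c_i(P)$ has the sign of
$c_i(T)$ when $i<L$ and when $i$ is good. We can therefore choose signs so
that the indices from $j$ to $L$ contribute at most $1$ to $|\exc|$, by
(\ref{even}). The indices from $L$ to $D$ contribute at most
$2^{n+1}+2+4\cdot2^n$, and the pair $(D,D+1)$ contributes at most $1$. The
list from $D+1$ on is $(k+1)2^{n+3}$--balanced by induction. As
$6\cdot2^n+4\le2^{n+3}$, the whole list is $(k+2)2^{n+3}$--balanced on
$\Omega$. Since $\Omega$ is dense and the condition is closed, this holds on
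$\R^n$.
\end{proof}

\section{Examples}

\begin{example}
For rational $0<\theta<1$, the integral function $\sgn(x)|x|^\theta$ on $\R$
does not satisfy (R). So it is not an Inf--Sup of polyroots, even if both
kinds are allowed. Hence the number two in Theorem \ref{thsum} is optimal, and
sums cannot be dropped from \cite[Theorem 6.4]{GLM}. Also, no H\"older
condition of exponent less than $1$ is enough in Theorem \ref{thone}.
\end{example}

\begin{example}
The function $|x_1|-|x_2|$ does not satisfy (\ref{side}) at the origin, for
any analytic $h$. So Theorem \ref{thone} has no analogue for Thom polyroots,
even for piecewise linear functions.
\end{example}

\begin{example}\label{exRT}
With $u^+=\max(u,0)$, consider
\[
f=\sqrt{\min(x_1-x_2,\,x_2)^+}-\sqrt{\min(-x_1-x_2,\,x_2)^+}.
\]
The supports of the two terms meet only at the origin. Condition (T) fails
there and holds at every other point. Take a polynomial arc through the
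origin. If $x_2$ has order $1$ along it, then $f$ vanishes on one side.
Otherwise $|f|\le\sqrt{|x_2|}\le C|T|$. So (R) holds, and $f$ is an Inf--Sup
of rank polyroots but not of Thom polyroots.
\end{example}

\begin{example}
We show that Inf and Sup cannot be removed from the first part of Theorem
\ref{thlat}. On $\R^3$, let
\[
f(t,u_1,u_2)=\max(u_1,u_2)\,\bigl(\max(t,0)^{1/7}+\min(t,0)\bigr).
\]
This integral function satisfies (T), and hence (R). Suppose that
$f=\rho_{d,j}(P)$, where $P=\sum a_i(t,u)Y^i$. Let $o_i$ be the order of $a_i$
in $t$.

Fix four points $(\pm u_1,\pm u_2)$ with $0<u_2\ll u_1\ll1$. At these points,
the coefficient of $t^{o_i}$ in a nonzero $a_i$ has the sign of one fixed
monomial, so the product of its four signs is $1$. To a zero $a_i$ we give the
sign $+1$. By contrast, the four values of $s=\sgn\max(u_1,u_2)$ have product
$-1$. Below, $\sum^*$ denotes the sum over the four points.

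Fix an irrational $\theta\in(1/7,1/6)$. For small $t>0$, let $e$ and $e'$ be
the excesses of the signs of $P,P',\dots,P^{(d)}$ at $(t,u,st^\theta)$ and at
$(-t,u,0)$. At the first point $s(Y-f)<0$, and at the second $s(Y-f)>0$. By
(F2), and continuity when some $a_i$ is zero, we get $s(e-e')<0$. We shall
show that $\sum^*s(e-e')\ge0$, which is a contradiction.

Call $i$ \emph{dominant} if $a_i\ne0$ and $o_i+i\theta<o_l+l\theta$ for all
$l\in(i,d]$. At the first point, $P^{(l)}$ has the sign of $a_is^{i-l}$, where
$i$ is the least dominant index with $i\ge l$. Each pair $(l,l+1)$ contributes
$\pm2$ to $\sum^*se'$, because four signs with product $-1$ have sum $\pm2$.
Below the least dominant index $i_0$, each pair contributes $4$ to
$\sum^*se$, so its net contribution is positive.

Let $i<i'$ be consecutive dominant indices. Put $\ell=i'-i$,
$\Delta=o_i-o_{i'}$, and $\chi=\sgn(a_ia_{i'})(t,u)$. The pairs between $i$
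and $i'$ contribute $X=4(\ell-1)+\sum^*s^\ell\chi$ to $\sum^*se$, and some
$X'\le2\ell$ to $\sum^*se'$. So $X-X'\ge2\ell-8$ for even $\ell$, and
$X-X'\ge2\ell-6$ for odd $\ell$. We claim that $X-X'\ge4\Delta$.
\begin{itemize}
\item This is clear if $\Delta<0$, or if $\Delta=0$ and $\ell\ge3$.
\item If $\Delta>0$, it follows from $\ell>\Delta/\theta>6\Delta$.
\item If $\Delta=0$, then $\chi$ is also the sign of $a_ia_{i'}$ at $(-t,u)$.
For $\ell=1$ this gives $X=X'$. For $\ell=2$, either $\chi=-1$ at all four
points and $X=X'=0$, or $\sum^*\chi\ge0$ and $X\ge4\ge X'$.
\end{itemize}
Adding up, we get $\sum^*s(e-e')\ge4(o_{i_0}-o_d)=4o_{i_0}\ge0$. So $f$ is not
a rank polyroot.
\end{example}

\section{Applications}

Our first application is a substitute for the Pierce--Birkhoff Conjecture. It
holds in every dimension, and so covers the counterexamples of \cite{LLR}.

\begin{theorem}
Every continuous piecewise polynomial function on $\R^n$, with finitely many
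semialgebraic pieces, is the middle virtual root of one monic polynomial of
odd degree in $\R[X_1,\dots,X_n][Y]$. At every point it is an actual root of
that polynomial.
\end{theorem}

\begin{proof}
If $g_1,\dots,g_m$ are the pieces of $f$, then $\prod(Y-g_i)$ annihilates $f$.
On a segment, $f$ is continuous and has finitely many polynomial pieces. So on
a ball it is Lipschitz, with constant the largest value of the
$\|\nabla g_i\|$. Apply Theorem \ref{thone}.
\end{proof}

The second application concerns a question left open in \cite[\S5]{GLM}. The
$\rho_\sigma$ are expressed there as Inf--Sup combinations of the
$\rho_{d,j}$, and it is asked whether one can go the other way. If auxiliary
polynomials are allowed, the answer depends on the operations used.

\begin{theorem}
Each $\rho_{d,j}$, as a function of the $d$ coefficients, is the sum of two
Thom polyroots. For some $d$ and $j$, it is not an Inf--Sup of Thom polyroots.
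\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{thsum} applied to $\rho_{d,j}$. If the
second were false, every Inf--Sup of rank polyroots would be an Inf--Sup of
Thom polyroots, contrary to Example \ref{exRT}.
\end{proof}

\end{document}
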